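# Preconditioning with Bounded Storage: Sharp Limits for High-Dimensional Linear Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

Iterative solvers for a positive definite system $Ax=b$ are usually accelerated by a preconditioner, which is computed from $A$ and stored before $b$ is known. Existing lower bounds on the number of matrix–vector products do not apply to such solvers, since they assume that nothing is known about $A$ in advance. This work allows the solver to store any $S$ bits computed from $A$ and to use them in any way. For a $d\times d$ Wishart matrix of condition number about $\kappa$, we show that high relative accuracy $\varepsilon$ costs
$$\min\{\sqrt\kappa,\ d/\sqrt S\}\,\log(1/\varepsilon)$$
products, capped at $d$, up to a factor $O(\sqrt{\log d})$. Classical substructuring attains this cost. We also show that $o(d^2/\kappa)$ bits cannot improve the convergence exponent of conjugate gradients, even by a constant factor. The lower bounds extend to sparse matrices.

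## 1 Introduction

Consider solving
$$Ax=b,\qquad A\in\mathbb R^{d\times d}\ \text{symmetric positive definite}, \tag{1}$$
when $A$ is accessed through products $v\mapsto Av$. We measure the quality of an estimate $\hat x$ by
$$\mathrm{err}(\hat x):=\frac{\|\hat x-A^{-1}b\|_A}{\|A^{-1}b\|_A},\qquad \|x\|_A^2:=x^{\mathsf T}Ax .$$
If $A$ has condition number $\kappa$, the *conjugate gradient* (CG) method [1] reaches error $\varepsilon$ with $O(\sqrt\kappa\log(1/\varepsilon))$ products.

This count is optimal for algorithms that start with no knowledge of $A$. For deterministic algorithms the result is due to Nemirovski and Yudin [2]. For randomized algorithms, Braverman, Hazan, Simchowitz and Woodworth [3] proved a bound of $\sqrt\kappa/\mathrm{polylog}(\kappa)$. Dereziński, Epperly and Meyer [4] recently obtained $(\frac14-o(1))\sqrt\kappa\log(1/\varepsilon)$ for the residual error in sufficiently high dimension. See [5] for a shorter argument and [6] for other spectral sets.

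These results leave out the standard way of making CG faster. In practice one first computes a *preconditioner*, such as an incomplete factorization, a low-rank correction or a multilevel hierarchy [7]. It is stored once and reused for many right-hand sides. Storing $A^{-1}$ makes the problem trivial, so the question is how much speed a given amount of storage can buy. In particular, could every matrix have a small preconditioner of some kind not yet discovered?

To our knowledge, no lower bound was known against general preconditioners in this model. Trade-offs between storage and queries are known for Boolean matrix–vector multiplication [8], and for algebraic problems over finite domains [9]. Both concern access to individual entries, and neither involves conditioning or accuracy. The memory lower bounds of [10] concern nonsmooth convex optimization.

The main contribution of this work is to determine the trade-off for Wishart matrices, against all preconditioners. There are three results.

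- With $S$ stored bits, the cost of a high-accuracy solve is $\min\{\sqrt\kappa,d/\sqrt S\}\log(1/\varepsilon)$ products, capped at $d$, up to a factor $O(\sqrt{\log d})$ (Theorem 1).
- With $o(d^2/\kappa)$ bits, no solver improves the convergence exponent of CG (Theorem 2).
- For sparse matrices the worst-case lower bound holds with $d^2$ replaced by the number of nonzeros (Corollary 1).

The proofs condition a random matrix on the products computed so far. This technique goes back to Bolthausen [11] and Bayati and Montanari [12]. It is used in [13] for rotationally invariant matrices with non-separable nonlinear maps between products. We use the Wishart form from [3].

Stored information destroys the conditional distribution on which the technique relies. We therefore solve many systems at once and take a union bound over the stored string, as is standard for time–space trade-offs [14, 15]. The new ingredient is a bound on the negative moments of a determinant that records the errors of all these systems together. All proofs are in the appendices.

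## 2 Review of Conjugate Gradients and Substructuring

After $t$ products, CG returns the point of $\mathrm{span}\{b,Ab,\dots,A^{t-1}b\}$ that is closest to $A^{-1}b$ in $\|\cdot\|_A$. Its classical analysis [7] uses Chebyshev polynomials. For any interval $[\lambda_-,\lambda_+]\subset(0,\infty)$ with $\kappa=\lambda_+/\lambda_-$, there is a polynomial $\pi$ of degree less than $t$ such that
$$|1-\lambda\pi(\lambda)|\le 2\Big(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\Big)^t\le 2e^{-2t/\sqrt\kappa},\qquad \lambda\in[\lambda_-,\lambda_+]. \tag{2}$$

*Substructuring* [16] splits the unknowns into an interface of size $q$ and an interior of size $d-q$. Partition $A$ accordingly, and let $H$ be the leading $q\times q$ block of $A^{-1}$. Then
$$A^{-1}=\begin{bmatrix}0&0\\0&X\end{bmatrix}+YHY^{\mathsf T},\qquad X=A_{22}^{-1},\quad Y=\begin{bmatrix}I\\-XA_{21}\end{bmatrix}. \tag{3}$$
Once $H$ is stored, solving (1) takes two interior solves. This helps when $A_{22}$ is much better conditioned than $A$.

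## 3 Extending the Query Model to Preconditioned Solvers

We place no restriction on the form of the preconditioner and count only its size.

**Definition 1.** An *$(S,T)$-solver* has two phases.

1. The preprocessing phase sees all of $A$, but not $b$, and stores a string $\sigma(A)\in\{0,1\}^S$.
2. The solution phase receives the string and $b$. It adaptively chooses $v_1,\dots,v_T$, observes each $Av_t$ exactly, and outputs $\hat x$.

Both phases are arbitrary Borel maps. They may depend on the dimension, the target accuracy, the distribution of $A$, and a shared random seed independent of $(A,b)$. The solution phase is defined for every string, whether or not it equals $\sigma(A)$.

Computation, working memory and randomness are all free. The following methods are covered whenever their stored numbers have finite precision.

**Sparse and multilevel preconditioners.** An incomplete factorization, sparse approximate inverse or multigrid hierarchy with $z$ entries of $O(\log d)$ bits has $S=O(z\log d)$.

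**Deflation and low-rank preconditioners.** Storing $q$ approximate eigenvectors at the same precision gives $S=O(qd\log d)$.

**Learned solvers.** If a network is trained for the matrix $A$, then $S$ is the size of the weights that depend on $A$. The network may be any nonlinear function of $b$ and of the earlier products.

**Krylov recycling.** Suppose a solver handles independent right-hand sides in sequence and carries at most $S$ bits from one solve to the next. Each solve is then an $(S,T)$-solver, with the earlier right-hand sides as part of the seed.

## 4 Large System Analysis

### 4.1 System Model

Let $\mathcal W(n,\nu)$ denote the law of $G^{\mathsf T}G$, where $G$ is a $\nu\times n$ matrix with i.i.d. $\mathcal N(0,1)$ entries. For an integer $\ell\ge0$, we take
$$A\sim\mathcal W(d,d+\ell),\qquad b\sim\mathcal N(0,I_d), \tag{4}$$
independently. Thus $A$ is the normal matrix of a Gaussian least-squares problem with $\ell$ more equations than unknowns. For $\ell\le d$, its condition number is typically of order $(d/(\ell+1))^2$. Logarithms are natural unless a base is shown.

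### 4.2 The Trade-off between Storage and Products

**Theorem 1.** *There are absolute constants $c,C>0$ for which the following holds under (4). Let $d\ge C$, $0\le\ell\le d$ and $1\le S\le cd^2$.*

*(a) If $\varepsilon\le c\,(\ell+1)/(\ell+\sqrt S)$, then every $(S,T)$-solver with $\mathbb P(\mathrm{err}\le\varepsilon)\ge1/2$ satisfies*
$$T+1\ \ge\ c\,\min\Big\{d,\ \frac{d\log(1/\varepsilon)}{\ell+\sqrt S}\Big\}.$$

*(b) If $\varepsilon\le1/d$, there is a deterministic $(S,T)$-solver with*
$$T\ \le\ C\,\min\Big\{d,\ \frac{d\log(1/\varepsilon)}{\ell+1+\sqrt{S/\log d}}\Big\}$$
*that, with probability at least $0.9$ over $A$, achieves $\mathrm{err}\le\varepsilon$ for every $b\neq0$.*

*Proof.* See Appendix D. ∎

Both parts apply when $\varepsilon\le d^{-2}$, and the two bounds then differ by a factor $O(\sqrt{\log d})$. For example, take $\ell=0$ and $\varepsilon=d^{-2}$. Without preprocessing, order $d$ products are needed. With $d^{2\gamma}$ bits, where $0<\gamma<1$, the optimal number is $d^{1-\gamma+o(1)}$. The solver in part (b) is substructuring, so no sparse, low-rank or learned preconditioner can do substantially better on this ensemble.

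### 4.3 Optimality of the Conjugate Gradient Exponent

Below the threshold $S\asymp\ell^2\asymp d^2/\kappa$, we can identify the leading constant.

**Theorem 2.** *Under (4), let $d\to\infty$ with $\ell\to\infty$, $\ell=O(d)$ and $T=o(d)$. Put $\Lambda:=(T+1)\log(1+\ell/d)$ and fix $\delta\in(0,1)$.*

*(a) If $S=o(\ell^2)$, then every sequence of $(S,T)$-solvers satisfies*
$$\mathbb P\big(\mathrm{err}^2\le e^{-(1+\delta)\Lambda-\delta}\big)\to0 .$$

*(b) CG with $T+1$ products and no preprocessing satisfies*
$$\mathbb P\big(\mathrm{err}^2\le e^{-(1-\delta)\Lambda+\delta}\big)\to1 .$$

*Proof.* See Appendix E. ∎

The behavior of CG on Wishart matrices is known [17, 18], and part (b) is included only for comparison. The new statement is part (a).

Suppose $\ell/d\to\gamma>0$. By [19], the condition number converges to the number $\kappa$ determined by $(\sqrt\kappa-1)/(\sqrt\kappa+1)=(1+\gamma)^{-1/2}$. So for fixed $T$ and any $o(d^2)$ stored bits, with probability tending to one,
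$$\mathrm{err}\ \ge\ (1-o(1))\Big(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\Big)^{T+1}. \tag{5}$$
Such preprocessing saves at most one product over plain CG.

The order $d^2$ cannot be improved. Scale $A$ to have its spectrum in $[1,\kappa]$. The symmetric matrices of norm at most one have a $\zeta$-net of size at most $(3/\zeta)^{d^2}$. Store a net point $M$ within $\zeta$ of $A^{-1}$. The iteration $x\leftarrow x+M(b-Ax)$ then contracts the error by a factor $\kappa\zeta$ per product.

## 5 Worst-Case and Sparse Systems

The same argument applies to direct sums of Wishart matrices, which gives a worst-case bound at each sparsity level.

**Corollary 1.** *There are absolute constants $c,C>0$ for which the following holds. Let $h\ge1$ be an integer and put $Z:=hd^2$. Assume*
$$C\le\kappa\le d^2/\log^2(2h),\qquad \varepsilon\le c,\qquad 1\le S\le cZ .$$
*Consider positive definite matrices of order $hd$, with at most $d$ nonzeros per row and condition number at most $\kappa$. Suppose an $(S,T)$-solver achieves $\mathrm{err}\le\varepsilon$ with probability at least $2/3$ for every such matrix and every $b\ne0$. Then*
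$$T+1\ \ge\ c\,\min\Big\{d,\ \ \min\big\{\sqrt\kappa,\sqrt{Z/S}\big\}\log(1/\varepsilon)\Big\}.$$

*Proof.* See Appendix D. ∎

The dense case is $h=1$. In general $Z$ bounds the number of nonzeros. If $S\le Z/\kappa$ and $\sqrt\kappa\log(1/\varepsilon)\le d$, the bound matches CG up to a constant. Hence a general-purpose preconditioner that improves the order of the CG bound needs $\Omega(Z/\kappa)$ bits.

## 6 Conclusions

We have determined how the cost of solving a Wishart system depends on the size of the preconditioner, with no assumption on how the preconditioner is built or used. Below $d^2/\kappa$ bits, CG is optimal, including the constant in its exponent. Above that size, substructuring is optimal up to a factor $O(\sqrt{\log d})$.

Two questions are not settled here. One is whether the factor $\sqrt{\log d}$ can be removed. The other is the worst case over all matrices when $S\gg d^2/\kappa$. Corollary 1 gives a lower bound there, but our matching solver is specific to the Wishart ensemble.

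## References

[1] M. Hestenes and E. Stiefel, "Methods of conjugate gradients for solving linear systems," *J. Res. Nat. Bur. Standards*, 1952.

[2] A. Nemirovski and D. Yudin, *Problem Complexity and Method Efficiency in Optimization*, Wiley, 1983.

[3] M. Braverman, E. Hazan, M. Simchowitz and B. Woodworth, "The gradient complexity of linear regression," *COLT*, 2020.

[4] M. Dereziński, E. Epperly and R. Meyer, "The matrix-vector complexity of $Ax=b$," arXiv:2602.04842.

[5] O. Shamir, "A simple complexity lower bound for solving $Ax=b$," arXiv:2609.10874.

[6] C. Chen, E. Epperly, M. Mahoney, R. Meyer and J. Urschel, "A new angle on matrix-vector complexity," arXiv:2611.31955.

[7] A. Greenbaum, *Iterative Methods for Solving Linear Systems*, SIAM, 1997.

[8] D. Chakraborty, L. Kamma and K. G. Larsen, "Tight cell probe bounds for succinct Boolean matrix-vector multiplication," *STOC*, 2018.

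[9] K. Abrahamson, "Time-space tradeoffs for algebraic problems on general sequential machines," *J. Comput. Syst. Sci.*, 1991.

[10] A. Marsden, V. Sharan, A. Sidford and G. Valiant, "Efficient convex optimization requires superlinear memory," *COLT*, 2022.

[11] E. Bolthausen, "An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model," *Comm. Math. Phys.*, 2014.

[12] M. Bayati and A. Montanari, "The dynamics of message passing on dense graphs, with applications to compressed sensing," *IEEE Trans. Inform. Theory*, 2011.

[13] A. K. Fletcher, S. Rangan, S. Sarkar and P. Schniter, "Plug-in estimation in high-dimensional linear inverse problems: A rigorous analysis," arXiv:1806.10466.

[14] A. Borodin and S. Cook, "A time-space tradeoff for sorting on a general sequential model of computation," *SIAM J. Comput.*, 1982.

[15] K.-M. Chung, S. Guo, Q. Liu and L. Qian, "Tight quantum time-space tradeoffs for function inversion," *FOCS*, 2020.

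[16] A. Toselli and O. Widlund, *Domain Decomposition Methods: Algorithms and Theory*, Springer, 2005.

[17] P. Deift and T. Trogdon, "The conjugate gradient algorithm on well-conditioned Wishart matrices is almost deterministic," arXiv:1901.09007.

[18] E. Paquette and T. Trogdon, "Universality for the conjugate gradient and MINRES algorithms on sample covariance matrices," arXiv:2007.00640.

[19] Z. D. Bai and Y. Q. Yin, "Limit of the smallest eigenvalue of a large dimensional sample covariance matrix," *Ann. Probab.*, 1993.

[20] N. Halko, P.-G. Martinsson and J. Tropp, "Finding structure with randomness," *SIAM Review*, 2011.

[21] K. Davidson and S. Szarek, "Local operator theory, random matrices and Banach spaces," in *Handbook of the Geometry of Banach Spaces*, vol. 1, 2001.

---

# Supplementary Material

## A Preliminary Results

For an integer $r\ge1$, the moments of a chi-square variable satisfy
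$$\mathbb E(\chi^2_n)^r=\prod_{j=0}^{r-1}(n+2j)\le(n+2r)^r,\qquad \mathbb E(\chi^2_n)^{-r}=\prod_{j=1}^{r}\frac1{n-2j}\le(n-2r)^{-r}. \tag{6}$$
The second formula requires $n>2r$. The next two lemmas are classical.

**Lemma 1** (Bartlett decomposition). *If $W\sim\mathcal W(n,\nu)$ with $\nu\ge n\ge2$, then*
$$W=\begin{bmatrix}\rho^2&\rho g^{\mathsf T}\\ \rho g& gg^{\mathsf T}+W'\end{bmatrix},$$
*where $\rho^2\sim\chi^2_\nu$, $g\sim\mathcal N(0,I_{n-1})$ and $W'\sim\mathcal W(n-1,\nu-1)$ are independent.*

*Proof.* Write $W=G^{\mathsf T}G$. Rotate $\mathbb R^\nu$ so that the first column of $G$ becomes $\rho e_1$. The other columns remain standard Gaussian and independent of $\rho$. Their first entries form $g$, and their remaining entries form the factor of $W'$. ∎

The matrix $W'$ is the Schur complement of the first entry. Iterating the lemma shows that $\det W$ is a product of independent variables $\chi^2_\nu,\dots,\chi^2_{\nu-n+1}$. It also shows that eliminating $n-k$ coordinates leaves a $\mathcal W(k,\nu-n+k)$ matrix. By rotational invariance, for any fixed $n\times k$ matrix $U$ with orthonormal columns,
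$$(U^{\mathsf T}W^{-1}U)^{-1}\sim\mathcal W(k,\nu-n+k). \tag{7}$$
In particular, under (4), $b^{\mathsf T}A^{-1}b$ is distributed as the ratio of independent variables $\chi^2_d/\chi^2_{\ell+1}$.

**Lemma 2** ([20, Prop. A.3], [21, Thm. II.13]). *Let $W\sim\mathcal W(n,\nu)$ with $\nu\ge n\ge2$, and put $j=\nu-n+1$. With probability at least $1-200^{-j}-e^{-\nu/2}$, the spectrum of $W$ lies in*
$$\big[\,j^2/((200e)^2\nu),\ 9\nu\,\big].$$

When $\nu\le2d$, the ratio of these endpoints is at most $(C_1d/j)^2$, where $C_1:=3300$.

The last lemma controls the effect of one product.

**Lemma 3.** *Let $r\ge1$ and $\nu\ge N>2r$ be integers. Let $p\in[0,1]$, and let $w\in\mathbb R^N$ satisfy $\|w\|^2=1-p$. If $z\sim\mathcal N(0,I_N)$ and $\rho^2\sim\chi^2_\nu$ are independent, then*
$$\mathbb E\,\big\|w-\sqrt p\,z/\rho\big\|^{-2r}\le\Big(\frac{\nu+2r}{N-2r}\Big)^r .$$

*Proof.* Condition on $\rho$. Put $a=p/\rho^2$, $\xi=\|w-\sqrt a\,z\|^2$ and $\mu=1-p+Na$. For $y>0$,
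$$\mathbb E[e^{-y\xi}\mid\rho]=(1+2ya)^{-N/2}\exp\Big(-\frac{y(1-p)}{1+2ya}\Big)\le\Big(1+\frac{2y\mu}{N}\Big)^{-N/2}.$$
The inequality is $e^{-Nx/2}\le(1+x)^{-N/2}$ with $x=2y(1-p)/(N(1+2ya))$.

The right side is the Laplace transform of $(\mu/N)\chi^2_N$. Integrate both sides against $y^{r-1}dy/(r-1)!$ and use (6). This gives
$$\mathbb E[\xi^{-r}\mid\rho]\le\mu^{-r}\Big(\frac N{N-2r}\Big)^r .$$
Since $\mu=(1-p)\cdot1+p\cdot N/\rho^2$, convexity gives $\mu^{-r}\le(1-p)+p(\rho^2/N)^r$. By (6) and $\nu\ge N$, the expectation of this bound is at most $((\nu+2r)/N)^r$. ∎

## B A General Lower Bound

All of our lower bounds follow from one non-asymptotic inequality. Let
$$A=A_1\oplus\dots\oplus A_h,\qquad A_j\sim\mathcal W(d,d+\ell),\qquad b\sim\mathcal N(0,I_{hd}), \tag{8}$$
with $A_1,\dots,A_h,b$ independent. The case $h=1$ is (4).

**Theorem 3.** *Let $k,r\ge1$ be integers, put $m:=k(T+1)$, and assume $m+k+2r<d$. Define*
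$$\alpha:=\frac{\ell+k+2r}{d-k-2r},\qquad \beta:=1+\frac{\ell+k+4r}{d-m-k-2r}.$$
*Under (8), every $(S,T)$-solver satisfies, for all $u>0$,*
$$\mathbb P\big(\|\hat x-A^{-1}b\|_A^2\le hu\big)\ \le\ 2^{S/k}\,\big(u\,\alpha\,\beta^{T+1}\big)^{hr}. \tag{9}$$

*Proof.* See Appendix C. ∎

The parameter $k$ is the number of right-hand sides used in the proof, and $r$ is the order of a moment. Both can be of order $\ell$ while changing $\alpha$ and $\beta-1$ only by constant factors. This is the source of the threshold $S\asymp kr\asymp\ell^2$.

## C Proof of Theorem 3

### C.1 Conditioning on the Products

In this subsection and the next there is no preprocessing. Let $B$ be an $hd\times k$ standard Gaussian matrix, independent of $A$, whose columns are $k$ right-hand sides.

We reveal $B$ and then perform a sequence of *steps*. A step acts on one block, and the blocks are visited in a fixed order. It chooses a unit vector orthogonal to the vectors already chosen in that block, as a Borel function of the revealed data. It then reveals the product of the block with that vector. Let $\mathcal F$ denote the data revealed so far.

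Fix a block that has received $t$ steps. To lighten notation, write $A$ and $B$ for the parts belonging to that block. Let the columns of $Q$ be the $t$ chosen vectors. Let $V$ be an $\mathcal F$-measurable orthonormal basis of their orthogonal complement. With $J=Q^{\mathsf T}AQ$ and $\Gamma=V^{\mathsf T}AQ$, define
$$W:=V^{\mathsf T}AV-\Gamma J^{-1}\Gamma^{\mathsf T},\qquad R:=V^{\mathsf T}B-\Gamma J^{-1}Q^{\mathsf T}B,\qquad E:=R^{\mathsf T}W^{-1}R .$$
At $t=0$ we take $W=A$ and $R=B$. The matrices $J$, $\Gamma$ and $R$ are $\mathcal F$-measurable.

The block inversion formula gives $E=B^{\mathsf T}A^{-1}B-B^{\mathsf T}QJ^{-1}Q^{\mathsf T}B$. Hence, for the $i$-th column $b_i$ of $B$,
$$\min_{x\in\mathrm{Range}(Q)}\|x-A^{-1}b_i\|_A^2=E_{ii}. \tag{10}$$
The minimizer is $QJ^{-1}Q^{\mathsf T}b_i$, and its residual is $VRe_i$.

The next lemma is the posterior description from [3], with the right-hand sides carried along.

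**Lemma 4.** *Given $\mathcal F$, the matrices $W$ of the different blocks are independent. A block that has received $t$ steps has $W\sim\mathcal W(d-t,d+\ell-t)$.*

*Consider the next step in that block. Rotate $V$ so that the new vector is its first column, and write $R=\begin{bmatrix}y^{\mathsf T}\\ R_-\end{bmatrix}$. The step replaces $R$ by*
$$R'=R_--g\,y^{\mathsf T}/\rho, \tag{11}$$
*where $\rho^2\sim\chi^2_{d+\ell-t}$ and $g\sim\mathcal N(0,I_{d-t-1})$ are independent of each other and of $\mathcal F$.*

*Proof.* We use induction on the number of steps. The first claim is clear before any step.

The rotation of $V$ is $\mathcal F$-measurable, so it does not change the conditional law of $W$. The revealed product is
$$AVe_1=Q\Gamma^{\mathsf T}e_1+V\big(W+\Gamma J^{-1}\Gamma^{\mathsf T}\big)e_1 .$$
Given $\mathcal F$, observing it is equivalent to observing $We_1$. In the notation of Lemma 1, this is the pair $(\rho,g)$.

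Gaussian elimination of $Q$ followed by elimination of $Ve_1$ equals elimination of both at once. The new matrices are therefore $W'$ from Lemma 1 and $R'$ from (11). Finally, $W'$ is conditionally independent of $(\rho,g)$ and of the other blocks. ∎

### C.2 Negative Moments of the Error Determinant

**Lemma 5.** *Suppose each block receives exactly $m$ steps, and let $E^{(1)},\dots,E^{(h)}$ be the resulting matrices. Then*
$$\mathbb E\prod_{j=1}^h\big(\det E^{(j)}\big)^{-r}\le\big(\alpha^k\beta^m\big)^{hr}.$$

*Proof.* For each block let $D:=\det(R^{\mathsf T}R)$. We follow these determinants from the first step to the last, and then pass from $D$ to $\det E$.

*Initial value.* Initially $R^{\mathsf T}R\sim\mathcal W(k,d)$, independently across blocks. By Lemma 1 and (6), each block satisfies
$$\mathbb E D^{-r}\le(d-k-2r)^{-kr}. \tag{12}$$

*One step.* Consider a step in a block that has received $t<m$ steps. Put $n=d-t$ and assume $D>0$. Write $R=UK$, where $U$ is $n\times k$ with orthonormal columns. Then $D=(\det K)^2$.

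After a rotation of its columns, we may assume that the first row of $U$ is $(\sqrt p,0,\dots,0)$ with $p\in[0,1]$. Thus
$$U=\begin{bmatrix}\sqrt p&0&\cdots&0\\ w&u_2&\cdots&u_k\end{bmatrix}.$$
Here $u_2,\dots,u_k$ are orthonormal, $w$ is orthogonal to them, and $\|w\|^2=1-p$. All these objects are $\mathcal F$-measurable. By (11),
$$R'=\big[\,w-\sqrt p\,g/\rho,\ u_2,\ \dots,\ u_k\,\big]K .$$
Let $z$ be the projection of $g$ onto the orthogonal complement of $u_2,\dots,u_k$ in $\mathbb R^{n-1}$. This subspace contains $w$ and has dimension $N=n-k$. Computing the Gram determinant gives
$$D'/D=\|w-\sqrt p\,z/\rho\|^2 . \tag{13}$$
In particular, $D'>0$ almost surely. Lemma 3 with $\nu=d+\ell-t$ now yields
$$\mathbb E\big[(D'/D)^{-r}\mid\mathcal F\big]\le\Big(\frac{d+\ell-t+2r}{d-t-k-2r}\Big)^r\le\beta^r. \tag{14}$$
The determinants of the other blocks do not change in this step.

*Final value.* After the last step, again write $R=UK$. Then $\det E=D\det(U^{\mathsf T}W^{-1}U)$. By Lemma 4 and (7), given $\mathcal F$, the ratio $D/\det E$ is a product of independent variables $\chi^2_{\ell+1},\dots,\chi^2_{\ell+k}$. These ratios are conditionally independent across blocks. By (6),
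$$\mathbb E\big[(D/\det E)^r\mid\mathcal F\big]\le(\ell+k+2r)^{kr}. \tag{15}$$

Apply (15) to each block, then (14) to the $hm$ steps in reverse order, and finally (12). The product of the bounds is $(\alpha^k\beta^m)^{hr}$. ∎

### C.3 Removing the Preprocessing

We return to the notation of (8). The seed is independent of $(A,b)$, so it suffices to prove (9) for each fixed seed. We may therefore assume that the solver is deterministic.

Call a solve *successful* if $\|\hat x-A^{-1}b\|_A^2\le hu$, and let $\eta$ be the probability of success. Draw independent right-hand sides $b_1,\dots,b_k$. The stored string depends only on $A$, so the $k$ solves are independent given $A$. By Jensen's inequality and a union bound,
$$\eta^k\le\mathbb P(\text{all }k\text{ solves succeed})\le\sum_{\tau\in\{0,1\}^S}\mathbb P(\mathcal S_\tau). \tag{16}$$
Here $\mathcal S_\tau$ is the event that all $k$ solves succeed when the solution phase is given the fixed string $\tau$. We do not condition on $\sigma(A)=\tau$, so $A$ retains the law (8).

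Fix $\tau$. Run the $k$ solves in sequence, and after each one also multiply $A$ by its output $\hat x_i$. This uses $m=k(T+1)$ products and no preprocessing.

Each product can be simulated by one step in each block. The step uses the normalized component of the query orthogonal to the earlier vectors of that block. If this component is zero, it uses any new orthogonal direction. Thus each block receives exactly $m$ steps, and its part of every $\hat x_i$ lies in its final query span.

On $\mathcal S_\tau$, equation (10) gives $\sum_jE^{(j)}_{ii}\le hu$ for every $i$. Hadamard's inequality and the arithmetic–geometric mean inequality imply
$$\prod_{j=1}^h\det E^{(j)}\le\prod_{i=1}^k\prod_{j=1}^hE^{(j)}_{ii}\le u^{hk}.$$
By Markov's inequality and Lemma 5,
$$\mathbb P(\mathcal S_\tau)\le u^{hkr}\big(\alpha^k\beta^m\big)^{hr}=\big(u\alpha\beta^{T+1}\big)^{hkr}.$$
Substitute this into (16) and take the $k$-th root to obtain (9). ∎

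## D Proofs of Theorem 1 and Corollary 1

### D.1 The Lower Bounds

**Lemma 6.** *There is an absolute constant $\varepsilon_0>0$ with the following property. Assume (8), with $h=1$ or $\ell\ge2$. Let $s$ be an integer with $1\le s\le d/12$ and $S\le hs^2$, and let $\varepsilon\le\varepsilon_0(\ell+1)/(\ell+s)$. If*
$$T+1\le\frac1{40}\min\Big\{d,\ \frac{d\log(1/\varepsilon)}{\ell+s}\Big\}, \tag{17}$$
*then every $(S,T)$-solver has $\mathbb P(\mathrm{err}\le\varepsilon)<1/2$.*

*Proof.* By (7), $b^{\mathsf T}A^{-1}b$ is a sum of $h$ variables of the form $\chi^2_d/\chi^2_{\ell+1}$. There is therefore an absolute constant $C_0$ such that
$$\mathbb P\big(b^{\mathsf T}A^{-1}b>C_0hd/(\ell+1)\big)\le0.1 . \tag{18}$$
For $\ell\ge2$ this follows from Markov's inequality, since the mean is $hd/(\ell-1)$. For $h=1$ and $\ell\le1$, it holds because $\chi_d^2/d$ and $1/\chi^2_{\ell+1}$ are bounded in probability, uniformly in $d$.

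Let $\varepsilon_0=\min\{e^{-8},1/(6C_0)\}$, so that $L:=\log(1/\varepsilon)\ge8$. We apply Theorem 3 with
$$r=s,\qquad k=\lceil8s/L\rceil\le s,\qquad u=C_0\varepsilon^2d/(\ell+1).$$
By (17), $m\le(1+8s/L)(T+1)\le9d/40$. Also $k+2r\le d/4$, so $d-m-k-2r\ge d/2$. The factors in (9) then satisfy
$$u\alpha\le6C_0\varepsilon^2\,\frac{\ell+s}{\ell+1}\le e^{-L},\qquad \beta^{T+1}\le\exp\Big(\frac{10(\ell+s)(T+1)}d\Big)\le e^{L/4},\qquad 2^{S/k}\le e^{hsL/8}.$$
Hence the right side of (9) is at most $e^{-5hsL/8}\le e^{-5}$.

Outside the event in (18), $\mathrm{err}\le\varepsilon$ implies $\|\hat x-A^{-1}b\|_A^2\le hu$. Thus $\mathbb P(\mathrm{err}\le\varepsilon)\le0.1+e^{-5}<1/2$. ∎

*Proof of Theorem 1(a).* Apply Lemma 6 with $h=1$ and $s=\lceil\sqrt S\rceil\le2\sqrt S$. Its hypotheses hold when $c$ is small enough. ∎

*Proof of Corollary 1.* Draw $(A,b)$ from (8) with
$$s=\big\lceil\sqrt{S/h}\,\big\rceil,\qquad \ell=\max\big\{s,\ \lceil C_1d/\sqrt\kappa\,\rceil\big\}.$$
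The assumptions give $d\ge\sqrt C\log(2h)$ and $\ell\ge C_1\log(2h)\ge2$. For large $C$ and small $c$, they also give $s\le d/12$ and $\ell\le d$.

Apply Lemma 2 to every block. With probability at least $1-h(200^{-\ell-1}+e^{-d/2})\ge0.99$, the condition number of $A$ is at most $(C_1d/(\ell+1))^2\le\kappa$. The matrix $A$ always has at most $d$ nonzeros per row. So the solver succeeds with probability at least $0.99\cdot\frac23>\frac12$.

Since $\ell\ge s$, we have $(\ell+1)/(\ell+s)\ge1/2$. Lemma 6 therefore applies for $\varepsilon\le\varepsilon_0/2$, and (17) must fail. Finally,
$$\ell+s=O\big(\max\{\sqrt{S/h},\,d/\sqrt\kappa\}\big),\qquad d/\sqrt{S/h}=\sqrt{Z/S},$$
which gives the stated bound. ∎

### D.2 The Upper Bound

*Proof of Theorem 1(b).* Reading all columns of $A$ takes $d$ products, so it suffices to attain the second term of the minimum. Let
$$q=\big\lfloor\sqrt{S/(20\log_2d)}\big\rfloor\le d/2,\qquad j=\ell+q+1 .$$
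Partition $A$ as in (3). Then $A_{22}\sim\mathcal W(d-q,d+\ell)$. For large $d$, Lemma 2 shows that both of the following hold with probability at least $0.9$:

- The spectrum of $A$ lies in $[d^{-3},d^2]$.
- The spectrum of $A_{22}$ lies in a deterministic interval whose endpoints have ratio $\kappa'\le(C_1d/j)^2$.

We work on this event.

*Stored string.* Round each entry of $H$ to a multiple of $d^{-15}$, and call the result $\tilde H$. The entries lie in $[-d^3,d^3]$, so this takes at most $20q^2\log_2d\le S$ bits. Moreover, $\|\tilde H-H\|\le d^{-14}$.

*Interior solve.* Take $\pi$ from (2) with $t=\lceil9\sqrt{\kappa'}\log d\rceil$, and put $\tilde X=\pi(A_{22})$. Since $\|X\|\le d^3$,
$$\|\tilde X-X\|\le2d^{-18}\cdot d^3\le d^{-14}.$$

*Approximate inverse.* Let $\tilde Y$ and $M$ be obtained by substituting $\tilde X$ and $\tilde H$ in (3). When $q=0$, this means $M=\tilde X$. Applying $M$ to a vector takes two applications of $\tilde X$ and two further products with $A$.

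We have $\|Y\|,\|\tilde Y\|\le2d^5$, $\|\tilde Y-Y\|\le d^{-12}$ and $\|H\|\le d^3$. Also
$$M-A^{-1}=\begin{bmatrix}0&0\\0&\tilde X-X\end{bmatrix}+\tilde Y(\tilde H-H)\tilde Y^{\mathsf T}+(\tilde Y-Y)H\tilde Y^{\mathsf T}+YH(\tilde Y-Y)^{\mathsf T}.$$
Hence $\|M-A^{-1}\|\le9d^{-4}$, and $\|I-A^{1/2}MA^{1/2}\|\le9d^{-2}\le1/d$.

*Iteration.* Start from $x=0$ and repeat $x\leftarrow x+M(b-Ax)$. For every $b$, each iteration reduces the error by a factor of at least $d$. Since $\varepsilon\le1/d$, at most $2\log(1/\varepsilon)/\log d$ iterations are needed. Each uses $O(t)=O((d/j)\log d)$ products. The total is $O(d\log(1/\varepsilon)/j)$.

Finally, $j$ is at least a constant multiple of $\ell+1+\sqrt{S/\log d}$. ∎

## E Proof of Theorem 2

*Part (a).* Fix $\gamma$ such that $\ell\le\gamma d$, and fix a small $\theta>0$. Below, $C'$ denotes constants that depend only on $\gamma$. We apply Theorem 3 with $h=1$ and
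$$r=\lceil\theta\ell\rceil,\qquad k=\big\lceil\theta\min\{\ell,\ d/(T+1)\}\big\rceil,\qquad u=(1+\theta)\,\frac d\ell\,e^{-(1+\delta)\Lambda-\delta}.$$
Since $\ell\to\infty$, equation (7) shows that $b^{\mathsf T}A^{-1}b\le(1+\theta)d/\ell$ with probability tending to one. It therefore suffices to show that the right side of (9) tends to zero.

Both $\ell$ and $d/(T+1)$ diverge. So for large $d$ we have $k,r\le2\theta\ell$ and $m\le2\theta d$. For small $\theta$, it follows that $m+k+2r<d$ and
$$\alpha\le(1+C'\theta)\,\ell/d,\qquad \beta\le1+(1+C'\theta)\,\ell/d\le(1+\ell/d)^{1+C'\theta}.$$
Choosing $\theta$ small in terms of $\delta$ and $\gamma$ gives $u\alpha\beta^{T+1}\le e^{-\delta(1+\Lambda)/2}$.

Next, $\ell/d\le C'\log(1+\ell/d)$ and $S=o(\ell^2)$. Hence
$$\frac S{kr}\le\frac S{\theta^2\ell^2}\max\Big\{1,\ \frac{\ell(T+1)}d\Big\}=o(1+\Lambda).$$
For large $d$, the right side of (9) is thus at most $e^{-\delta r(1+\Lambda)/4}$. This tends to zero.

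*Part (b).* Use the process of Appendix C.1 with $h=k=1$, and at each step choose the direction of the current residual $VR$. The query span is then the Krylov space, so the minimizer in (10) is the CG iterate.

With this choice $p=1$ in (13). Step $t$ therefore multiplies $D$ by an independent variable $\chi^2_{d-t-1}/\chi^2_{d+\ell-t}$. Both before the first step and after the last, $D/E\sim\chi^2_{\ell+1}$, which equals $(1+o(1))\ell$ in probability.

The variable $\log\chi_n^2$ has mean $\log n+O(1/n)$ and variance $O(1/n)$. Since $T=o(d)$, Chebyshev's inequality gives
$$\log\mathrm{err}^2=-\sum_{t=0}^{T}\log\Big(1+\frac{\ell+1}{d-t-1}\Big)+o_{\mathbb P}(1)=-(1+o(1))\Lambda+o_{\mathbb P}(1).$$
This proves part (b). ∎
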